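\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}_p}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}\ }

\begin{document}

\title{Uniform root-$N$ inference for panel autoregressions with non-normal errors.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent JEL classification: C12, C14, C23.

\begin{center}\textbf{Abstract}\end{center}

In short panels with fixed effects and unrestricted initial conditions, the usual moment conditions and Gaussian likelihoods identify the autoregressive parameter only to second order at the unit root. Confidence sets based on them then shrink at the rate $N^{-1/4}$. We show that with i.i.d.\ errors this rate is unavoidable only under normality. In the panel VAR($p$) model, subject to tail conditions, uniformly valid confidence sets can shrink at the rate $N^{-1/2}$ at all parameter values, including unit roots and cointegration, if and only if the errors have no independent normal component. We construct one procedure that achieves this without knowledge of the error distribution. Its asymptotic size is controlled uniformly over normal and non-normal, heteroskedastic and heterogeneous errors and over arbitrary effects and initial conditions. At the AR(1) unit root it attains the power envelope of all valid tests, on the $N^{-1/2}$ scale for non-normal errors and on the $N^{-1/4}$ scale for normal errors. The efficient information at that point is $(\sigma^2\mathcal I_f-1)(T-1)(T-3)/6$, where $\sigma^2\mathcal I_f$ is the standardized Fisher information of the errors. The gain is not available to tests that must remain valid for all martingale difference errors.

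\newpage

\section{Introduction}

This paper determines when the coefficients of a short panel autoregression can be learned at the rate $N^{-1/2}$ regardless of how persistent the data are, and it provides tests and confidence sets (CSs) that achieve this rate. We do not restrict the relation between the initial observations and the individual effects.

The standard methods for these models use first and second moments of the data. This is true of the instrumental variables and Generalized Method of Moments (GMM) estimators of Anderson and Hsiao (1981), Holtz-Eakin et al.\ (1988), Arellano and Bond (AB, 1991) and Ahn and Schmidt (AS, 1995). It is also true of the Quasi Maximum Likelihood (QML) estimators of Hsiao et al.\ (2002), Binder et al.\ (2005) and Alvarez and Arellano (2022). For homoskedastic random walks, the Jacobian of the AS conditions vanishes and the Gaussian information matrix is singular. The resulting slow convergence is documented by Madsen (2009), Kruiniger (2013) and Ahn and Thomas (2023). In particular, Kruiniger (2013) shows that the QML estimator converges at the rate $N^{-1/4}$ whether or not the errors are normal. The familiar remedies impose some form of stationarity on the initial conditions, cf.\ Blundell and Bond (1998) and Han and Phillips (2010).

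Recent work accepts the weak identification and makes inference robust to it. Bun and Kleibergen (2022) find the best power that the usual moment conditions can deliver in the least favourable setting, and show that the test of Kleibergen (2005) reaches it. Kruiniger (K, 2025), the starting point of this paper, proposes Quasi LM tests for the autoregressive parameter $\rho$. He shows that when the data are normal random walks, one of these tests reaches the best GMM power curve for $H_0:\rho=1-\kappa N^{-1/4}$, and he suggests an extension to panel VAR models. Andrews et al.\ (2026) obtain uniformly valid intervals from second moments under very weak conditions on the errors. These results leave open whether the slow rate belongs to the model or only to the moments that have been used.

The following calculation suggests the answer. Let $y_t$ be a random walk that starts at zero and has i.i.d.\ increments $\eps_t$ with variance $\sigma^2$. At the false value $\rho=1-\delta$ the residuals are $w_t=\eps_t+\delta\sum_{s<t}\eps_s$. To first order every pair of them has covariance $\delta\sigma^2$, exactly as if they shared an individual effect. However, an individual effect ties $w_2$ to the past and to the future in the same way, and a wrong value of $\rho$ does not. For smooth $g$,
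\begin{equation}\label{stein}
E[(w_3-w_1)g(w_2)]=\delta\,E[\eps_2g(\eps_2)-\sigma^2g'(\eps_2)]+o(\delta).
\end{equation}
The leading term is zero for linear $g$, which is the choice made by AS. By Stein's characterization, it is zero for all $g$ only if $\eps_2$ is normal.

We turn this observation into four results. Firstly, nonlinear functions of past and future residuals identify all the coefficients of a panel VAR($p$) model, globally and to first order, when the errors are independent over time and have no normal component (Theorem 1). There is no rank condition and no condition on the roots. Theorem 2 covers individual-specific error distributions in the AR(1) model. Secondly, we construct a CS for any linear combination of the coefficients that is uniformly valid whatever the strength of identification (Theorem 3) and shrinks at the rate $N^{-1/2}$ under non-normality (Theorem 4). Together with a lower bound this yields a necessary and sufficient condition for uniform root-$N$ inference (Corollary 1). Thirdly, in univariate models the procedure is optimal among all valid tests, not only among GMM tests, both with bounded heterogeneous effects (Theorem 5) and in the least favourable setting of K2025 (Theorem 6). In that setting, with non-normal errors, it rejects $\rho=1-\kappa N^{-1/4}$ with probability tending to one. Fourthly, the gain has a price that cannot be avoided. Our maintained assumption is weaker than serial independence but stronger than the lack of serial correlation used by AB and AS, and Theorem 6c shows that neither lack of correlation nor a martingale difference assumption would suffice.

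Identification through non-normality is an old idea. It appears in Reiers\o l (1950), in the Darmois--Skitovich theorem (see Kagan et al., 1973) and in the work of Weiss (1975) on time reversibility. It has been applied to structural VARs by Lanne et al.\ (2017), among others, and to time series VARs with hidden components by Geiger et al.\ (2015). Our functional equation arguments belong to this tradition. Lee and Mesters (2024) construct tests for simultaneous equations models that exploit non-normality but stay valid near normality. In panels, nonlinear functions of \emph{past} observations are known to be valid instruments, cf.\ Chamberlain (1992), but they carry no information at the random walk. To our knowledge, the link between normality and the unit root problem in short panels has not been established before. Our test combines known devices: trigonometric instruments (Bierens, 1982), sample splitting (Bickel, 1982; Angrist and Krueger, 1995) and projection after a preliminary test (Chaudhuri and Zivot, 2011; Andrews, 2018).

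Section 2 introduces the model and gives the identification results. Section 3 defines the tests and CSs and establishes their size and rate. Section 4 derives the power envelopes, and section 5 concludes. All proofs are in the appendix.

\section{The panel VAR($p$) model}

Let $y_{i,t}\in\R^d$ satisfy
\begin{equation}\label{mdl}
y_{i,t}=A_1y_{i,t-1}+\dots+A_py_{i,t-p}+\eta_i+\eps_{i,t},\qquad i=1,\dots,N,\quad t=1,\dots,n.
\end{equation}
Write $x_{i,t}=(y_{i,t-1}',\dots,y_{i,t-p}')'$. The initial values $x_{i,1}$ are observed, so there are $T=n+p$ observations per individual. We keep $T$ fixed and let $N\to\infty$. The true coefficients $\theta_0=\mathrm{vec}(A_1\ \cdots\ A_p)$ lie in a known compact set $\Theta\subset\R^{k}$, $k=pd^2$, which may contain unit and explosive roots. When $d=p=1$ we write $\rho$ for $\theta_0$. Individuals are independent but need not be identically distributed. We often omit the index $i$.

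The maintained assumption is Mean Independence, MI:
\begin{equation}
E(\eps_t\mid x_1,\eta,\{\eps_s\}_{s\neq t})=0,\qquad t=1,\dots,n.
\end{equation}
It holds when the errors have mean zero and are serially independent given an individual `type' that includes $(x_1,\eta)$. Their distributions may depend on the type and on $t$ in any way. Some results on identification and power use Serial Independence, SI:
\begin{equation}
(x_1,\eta),\ \eps_1,\dots,\eps_n\ \text{ are mutually independent and }E(\eps_t)=0.
\end{equation}
Under both assumptions $(x_{i,1},\eta_i)$ may be arbitrary constants.

Subtracting $y_{i,0}$ from all the observations of individual $i$ preserves (\ref{mdl}), MI and SI, and replaces $\eta_i$ by $\eta_i-(I-\sum_lA_l)y_{i,0}$. All our results can be applied to these transformed data. The moment bounds imposed below then concern only differences of the data, so the variance of the levels may diverge at any rate.

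\subsection{Moment conditions}

Let $w_t(\theta)=y_t-A(\theta)x_t$, where $\mathrm{vec}\,A(\theta)=\theta$. For $s<t$ let $W_{st}(\theta)$ stack $x_1$ and all $w_v(\theta)$ with $v\notin\{s,t\}$. Since $w_t(\theta_0)=\eta+\eps_t$, assumption MI implies
\begin{equation}\label{cm}
E[w_t(\theta_0)-w_s(\theta_0)\mid W_{st}(\theta_0)]=0,\qquad 1\le s<t\le n.
\end{equation}
Instruments that are affine in $W_{st}$ give the AB and AS conditions. We use instead a fixed enumeration $m_1,m_2,\dots$ of the functions
\begin{equation}\label{dict}
(1+|u|)^{-2}\,\{w_{t,l}(\theta)-w_{s,l}(\theta)\}\;g(u'W_{st}(\theta)),
\end{equation}
where $s<t$, $l\in\{1,\dots,d\}$ is a coordinate, $g$ is the sine or the cosine, and $u$ has rational entries.

Let $P$ be a law of $(x_1,\eta,\eps_1,\dots,\eps_n)$ that satisfies MI and has finite second moments, and let $J_j=-\partial Em_j(\theta_0)/\partial\theta$. We call $(\theta_0,P)$ \emph{strongly identified} if
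\begin{itemize}
\item[(I1)] $\theta_0$ is the only $\theta\in\R^k$ such that $Em_j(\theta)=0$ for all $j$, and
\item[(I2)] the vectors $J_1,J_2,\dots$ span $\R^k$.
\end{itemize}

\subsection{Identification}

For a random vector $\eps$ with mean zero and finite variance, and for $u$ near zero, define
\[
R(u)=E(\eps e^{\im u'\eps})/E(e^{\im u'\eps}).
\]
We say that $\eps$ satisfies the Non-Gaussianity condition, NG, if there is no $a\neq0$ such that $a'R(u)$ is linear in $u$ on a neighbourhood of zero. We say that $\eps$ has an \emph{independent normal component} if, after some invertible linear transformation, its first coordinate is normal and independent of the others.

\begin{lemma}
a) NG holds if $a'\eps$ is neither normal nor degenerate for every $a\ne0$.\newline
b) Let $\eps$ have a nonsingular covariance matrix and, if $d>1$, let $Ee^{\lambda|\eps|}<\infty$ for some $\lambda>0$. Then NG holds if and only if $\eps$ has no independent normal component.
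\end{lemma}

Thus for a nondegenerate scalar error NG simply means non-normality.

\begin{theorem}
Let $n\geq\max(4,p+1)$. Let $P$ satisfy SI and have finite second moments, and let each $\eps_t$ satisfy NG. Then $(\theta_0,P)$ is strongly identified for every $\theta_0$.
\end{theorem}

The law of $(x_1,\eta)$ is arbitrary and may be degenerate. The errors may have a different distribution in every period, need not have densities, and need not have independent coordinates. The condition $n\ge p+1$ cannot be dropped, because $A_p$ does not affect the data if $x_1=0$ and $n\le p$.

In the AR(1) model we can also allow the error distribution to differ between individuals.

\begin{theorem}
Let $d=p=1$ and $n\ge4$. Let $P$ satisfy MI and have finite fourth moments, and let $E\eps_1^2=E\eps_2^2>0$. Then $(\rho,P)$ is strongly identified unless $\rho=1$, $\eta=0$ a.s.\ and
\begin{equation}\label{G}
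G(u)\equiv E[(\eps_2-\im u\eps_1^2)e^{\im u\eps_2}]=0\quad\text{for all }u.
\end{equation}
Each of the following rules out (\ref{G}):\newline
a) $E\eps_2^3\ne0$ or $E\eps_2^4\neq3E(\eps_1^2\eps_2^2)$;\newline
b) $\eps_t=\sigma\nu_t$ for $t=1,2$, where the random scale $\sigma>0$, $\nu_1$ and $\nu_2$ are independent, the $\nu_t$ have mean zero and unit variance, and $\nu_2$ is not normal.
\end{theorem}

What matters is non-normality \emph{within} individuals. Independent normal errors with individual-specific variances are non-normal in the pooled sample, but they satisfy (\ref{G}).

\section{Moment based tests and confidence sets}

Fix $c\in\R^k\setminus\{0\}$ and $\alpha\in(0,1/2)$. The parameter of interest is $c'\theta_0$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

Put $L=\lceil\log N\rceil$ and $m=(m_1,\dots,m_L)'$. Draw at random a pilot sample of $N_1=\lfloor N/L\rfloor$ individuals. The other $N_2=N-N_1$ individuals form the main sample. Let $\widetilde J(\theta)$ and $\widetilde V(\theta)$ be the pilot averages of $-\partial m/\partial\theta'$ and $mm'+I/L$. Let $\overline m(\theta)$ and $\widehat V(\theta)$ be the main sample averages of $m$ and $mm'+I/L$. Define
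\begin{equation}\label{Z}
\widetilde a(\theta)=\widetilde V^{-1}\widetilde J(\widetilde J'\widetilde V^{-1}\widetilde J)^{-1}c,\qquad
Z(\theta)=\frac{\sqrt{N_2}\;\widetilde a'\,\overline m}{(\widetilde a'\,\widehat V\,\widetilde a)^{1/2}},
\end{equation}
where all terms are evaluated at $\theta$, and set $Z(\theta)=0$ if $\widetilde J(\theta)$ has rank below $k$. With $\widehat\Theta=\{\theta\in\Theta:|\overline m(\theta)|\le N^{-1/3}\}$, our confidence set is
\begin{equation}
CS=\{c'\theta:\ \theta\in\widehat\Theta,\ |Z(\theta)|\le z_{\alpha/2}\}.
\end{equation}
The \emph{$Z$ test} rejects $H_0:c'\theta_0=\gamma$ in favour of $c'\theta_0>\gamma$ if no $\theta\in\widehat\Theta$ satisfies both $c'\theta=\gamma$ and $Z(\theta)\le z_\alpha$. No test of normality is involved.

Let $\mathcal P(K)$ be the class of data generating processes (DGPs) with $\theta_0\in\Theta$ in which every individual satisfies MI and $E|\eps_{i,t}|^4\le K$.

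\begin{theorem}
For every DGP in $\mathcal P(K)$, the probability that $c'\theta_0\notin CS$ and the probability that the $Z$ test rejects the true value are both at most $\alpha+CN^{-1/3}\log N$. The constant $C$ depends only on $K$, $n$ and $\alpha$.
\end{theorem}

This result needs no identification condition, for $c'\theta_0$ or for the other coefficients, and no moments of $(x_{i,1},\eta_i)$.

We now turn to precision. The \emph{radius} of a confidence set is the supremum of $|\gamma-c'\theta_0|$ over its elements $\gamma$. The \emph{average law} of a DGP is the average over $i$ of the laws of $(x_{i,1},\eta_i,\eps_{i,1},\dots,\eps_{i,n})$. When (I2) holds, define
\begin{equation}\label{vstar}
v_*=\inf\Big\{E\Big(\sum\nolimits_ja_jm_j(\theta_0)\Big)^2:\ \sum\nolimits_ja_jJ_j=c,\ \text{finitely many }a_j\ne0\Big\}.
\end{equation}

\begin{theorem}
Let $\mathcal K$ be a set of strongly identified pairs $(\theta_0,P)$ with $\theta_0\in\Theta$ and $E_P|(x_1,\eta,\eps_1,\dots,\eps_n)|^4\le K$. Let $\mathcal K$ be closed under convergence of $\theta_0$ and weak convergence of $P$.\newline
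a) The radius of $CS$ is $O_p(N^{-1/2})$, uniformly over all DGPs that satisfy MI and whose coefficients and average law form a pair in $\mathcal K$.\newline
b) If the data are i.i.d.\ and generated by a fixed pair in $\mathcal K$, then $CS$ has diameter at most $2z_{\alpha/2}\sqrt{v_*/N}+o_p(N^{-1/2})$. For $\kappa>0$, the $Z$ test rejects $\gamma=c'\theta_0-\kappa/\sqrt N$ with probability at least $\Phi(\kappa/\sqrt{v_*}-z_\alpha)-o(1)$. Moreover, if the Jacobian of the AB and AS conditions has full rank, $v_*$ does not exceed the asymptotic variance of the optimal GMM estimator of $c'\theta_0$ based on them.
\end{theorem}

By Theorem 1, if $n\ge\max(4,p+1)$ we may take for $\mathcal K$ all pairs that satisfy SI and the moment bound and whose error laws lie in a weakly closed set of NG laws. For $d=1$, the laws at L\'evy distance at least $\epsilon$ from every normal law form such a set. Nonrandom effects and initial values are covered, because the average law satisfies SI when the individuals share their error laws. By Theorem 2, in the AR(1) model with $n\ge4$ we may instead take all pairs that satisfy MI, the moment bound, $E\eps_1^2=E\eps_2^2$ and $|E\eps_2^3|\ge\epsilon$.

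For the lower bounds we ask less of competing procedures than Theorem 3 delivers. A test or a confidence set is called \emph{valid} if, for every $K$, it has asymptotic level $\alpha$ uniformly over those DGPs in $\mathcal P(K)$ that have nonrandom $(x_{i,1},\eta_i)$ and mutually independent errors.

\begin{corollary}
Let $n\ge\max(4,p+1)$ and let $\Theta$ contain a neighbourhood of the random walk $A_1=I$, $A_2=\dots=A_p=0$. Let the errors be i.i.d.\ with a law $F$ that has mean zero and finite fourth moments and meets the conditions of Lemma 1b. Then the following are equivalent:
\begin{itemize}
\item[(i)] $F$ has no independent normal component.
\item[(ii)] For every $c$ there is a valid confidence set whose radius is $O_p(N^{-1/2})$, uniformly over $\theta_0\in\Theta$ and over nonrandom $(x_{i,1},\eta_i)$ with $N^{-1}\sum_i|(x_{i,1},\eta_i)|^4$ bounded.
\end{itemize}
If (i) fails, then for some $c$ no valid confidence set has radius $o_p(N^{-1/4})$ at the random walk with $\eta_i=0$.
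\end{corollary}

\section{The power envelopes}

In this section $d=1$. We use the following Density assumption, D: each $\eps_t$ has a positive, continuously differentiable density $f_t$, and $\psi_t=-f_t'/f_t$ satisfies $\mathcal I_t=E\psi_t^2(\eps_t)<\infty$.

The first result shows that, with sufficiently heterogeneous effects, the conditions (\ref{cm}) contain all the information that a valid test can use.

\begin{theorem}
Let the data be i.i.d.\ across individuals with finite fourth moments. Let SI and D hold, let $\theta_0$ be interior to $\Theta$, and let $(\theta_0,P)$ be strongly identified. Suppose that $\eta$ is bounded and that its conditional law given $x_1$ has more than $n$ support points a.s. Then, for $\kappa>0$, every valid test rejects $\gamma=c'\theta_0-\kappa/\sqrt N$ with probability at most $\Phi(\kappa/\sqrt{v_*}-z_\alpha)+o(1)$. The $Z$ test attains this bound.
\end{theorem}

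Next consider the least favourable setting of Bun and Kleibergen (2022) and K2025, in which the data are homoskedastic random walks. Define
\begin{equation}\label{info}
\mathcal I_*=\sum_{t=2}^{n-1}(\sigma^2\mathcal I_t-1)\frac{(t-1)(n-t)}{n-1},\qquad
\mathcal I_{**}=\frac{T(T-1)(T-2)(T-3)}{36}.
\end{equation}
Recall that $\sigma^2\mathcal I_t\ge1$ for a density with variance $\sigma^2$, with equality only for the normal density. If all the errors have the same density $f$, then
\[
\mathcal I_*=(\sigma^2\mathcal I_f-1)(T-1)(T-3)/6 .
\]

\begin{theorem}
Let $d=p=1$, $T\ge4$, $\Theta\supseteq[0,1]$ and $\kappa>0$. Let $\rho=1$ and $\eta_i=0$, and let the $y_{i,0}$ be arbitrary constants. Let the errors be independent over $i$ and $t$ and identically distributed over $i$, with mean zero, common variance $\sigma^2>0$ and finite fourth moments. Apply the $Z$ test with $c=1$ to the data $y_{i,t}-y_{i,0}$.\smallskip\newline
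a) Under D, every valid test of $H_0:\rho=1-\kappa N^{-1/2}$ has power at most
\[
\Phi(\kappa\sqrt{\mathcal I_*}-z_\alpha)+o(1).
\]
If at least one of $\eps_2,\dots,\eps_{n-1}$ is not normal, then $\mathcal I_*>0$ and the $Z$ test attains this bound.\smallskip\newline
b) If the errors are normal, every valid test of $H_0:\rho=1-\kappa N^{-1/4}$ has power at most
\[
\Phi(\kappa^2\sqrt{\mathcal I_{**}}-z_\alpha)+o(1),
\]
and the $Z$ test attains this bound.\smallskip\newline
c) Suppose that a test has asymptotic level $\alpha$ uniformly over each $\mathcal P(K)$ even when MI is weakened to $E(\eps_t\mid x_1,\eta,\eps_1,\dots,\eps_{t-1})=0$. Then under D its power for $H_0:\rho=1-\kappa N^{-1/2}$ is at most $\alpha+o(1)$. If it keeps its level when the errors only have mean zero and are uncorrelated with each other and with $(x_1,\eta)$, then it obeys the bound in b) whatever the true error distribution.
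\end{theorem}

Parts a) and b) show that one test is optimal in both regimes, without being told which rate applies. Part c) explains why the earlier literature finds the rate $N^{-1/4}$ for non-normal data too.

The curve in K2025 has the constant $(2T-3)T(T-1)(T-2)/72$ in place of $\mathcal I_{**}$. It is larger by the factor $(2T-3)/(2T-6)$ because it refers to tests that impose homoskedasticity over time, which ours does not. Under non-normality the comparison is one of rates. For $H_0:\rho=1-\delta$, $T=9$ and Student $t(5)$ errors, part a) gives the noncentrality parameter $2N\delta^2$, while the normal benchmark in K2025 is $105N\delta^4$. At $N=1000$ and $\delta=0.05$ these limit formulae correspond to powers of $0.72$ and $0.20$ for a one-sided 5\% test.

\section{Concluding remarks}

We have shown that, with serially independent errors whose laws are common to all individuals, identification of a panel autoregression can break down only if the errors have a normal component in the sense that NG fails. Otherwise root-$N$ inference is possible at every parameter value, with no restriction on how the initial conditions relate to the effects. The proposed procedure stays valid when the errors are normal, and at the AR(1) unit root it is optimal in either case.

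Several questions remain. Our power results are asymptotic, and we have not studied the finite sample choice of the instruments, the regularization or the split. The constant in Theorem 4a deteriorates as the errors approach normality, as (\ref{info}) shows it must, and we have not derived the envelope along sequences that drift towards normality. Finally, for $d>1$ we have characterized when the rate $N^{-1/2}$ is attainable but have not determined the efficiency bound.

\appendix

\section{Proofs}

Throughout, $C$ is a generic constant, $\Delta$ is the first difference operator and $\|\cdot\|$ is the norm of $L^2(P)$. We write $\Ot(b_N)$ for a term that is $O_p(L^Cb_N)$ for some $C$.

\pf{lemma 1}
Let $\varphi$ and $\Sigma$ be the characteristic function and the covariance matrix of $\eps$. Near zero, $R=-\im\nabla\log\varphi$ is continuously differentiable, with $R(0)=0$ and $\nabla R(0)=\im\Sigma$. So if $a'R$ is linear, then $a'\nabla\log\varphi(u)=-a'\Sigma u$ near zero. Taking $u=\tau a$ shows that $a'\eps$ has a normal characteristic function near zero, and hence is normal or degenerate. This proves a).

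For b), suppose that $a'R$ is linear with $a\neq0$. Change coordinates so that the first one is $a'\eps$ and the others are uncorrelated with it. Then $\partial\log\varphi/\partial u_1=-u_1\mathrm{Var}(a'\eps)$ near zero. Hence $\varphi$ is locally the product of a normal characteristic function in $u_1$ and a function of the other arguments. If $d>1$, $\varphi$ is real analytic and the factorization holds everywhere. Conversely, such a factorization makes the first coordinate of $R$ linear.\quad$\square$

\pf{theorem 1}
Let $D=(D_1\ \cdots\ D_p)$ be a $d\times dp$ matrix such that one of the following holds:
\begin{itemize}
\item[(G)] all $Em_j$ vanish at $\theta=\theta_0-\mathrm{vec}D$;
\item[(L)] all $Em_j$ have derivative zero at $\theta_0$ in the direction $\mathrm{vec}D$.
\end{itemize}
We must show that $D=0$. By continuity, (G) and (L) extend to the instruments $\exp(\im u'W_{st})$ with any real $u$.

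Put $e_t=\eta+\eps_t$ and $\xi_t=Dx_t$, so that $w_t(\theta)=e_t+\xi_t$. Let $\Psi_0=I,\Psi_1,\dots$ be the impulse responses of (\ref{mdl}) and let $H_j=\sum_{l=1}^{\min(j,p)}D_l\Psi_{j-l}$. Up to a linear function of $x_1$, $\xi_t$ equals $\sum_{s<t}H_{t-s}e_s$. Hence, for $t\ge2$ and some linear function $h_t$,
\begin{equation}\label{dxi}
\Delta\xi_t=H_{t-1}\eta+H_1\eps_{t-1}+\sum_{s\le t-2}(H_{t-s}-H_{t-s-1})\eps_s+h_t(x_1).
\end{equation}
The map from $D$ to $(H_1,\dots,H_p)$ is triangular with identity diagonal, and $n-1\ge p$. It therefore suffices to show that $H_1=\dots=H_{n-1}=0$.

\emph{Step 1: past instruments.} In both cases,
\begin{equation}\label{past}
E(\Delta\xi_t\mid x_1,e_1,\dots,e_{t-2})=0,\qquad t=2,\dots,n.
\end{equation}
In case (G), uniqueness of Fourier transforms gives $E(\Delta w_t(\theta)\mid x_1,w_1(\theta),\dots,w_{t-2}(\theta))=0$. The conditioning variables are an invertible linear function of those in (\ref{past}), and $\Delta\eps_t$ has conditional mean zero. In case (L), differentiate $E[\Delta w_t\,g]$, where $g$ is a complex exponential in $(x_1,w_1,\dots,w_{t-2})$. The result is $E[\Delta\xi_t\,g]$ plus the expectation of $\Delta\eps_t$ times a function of $(x_1,\eta,\eps_1,\dots,\eps_{t-2})$, and the second term is zero. Note that only MI has been used so far.

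Let $R_s$ be the function $R$ for $\eps_s$, and let $R_0(u)=E(\eta e^{\im u'\eta}|x_1)/E(e^{\im u'\eta}|x_1)$. Take $t=n$ in (\ref{dxi}), multiply by $\exp(\im\sum_{s\le n-2}u_s'e_s)$, take expectations given $x_1$, and divide by the conditional characteristic function. By SI and (\ref{past}), for almost every $x_1$ and all small $u_1,\dots,u_{n-2}$,
\[
H_{n-1}R_0(u_1+\dots+u_{n-2})+\sum_{s\le n-2}(H_{n-s}-H_{n-s-1})R_s(u_s)+h_n(x_1)=0.
\]
Differentiate with respect to $u_s$. Since $n-2\ge2$, we can then choose the other arguments so that $u_1+\dots+u_{n-2}=0$. This gives
\[
(H_{n-s}-H_{n-s-1})\nabla R_s(u_s)=-\im H_{n-1}\mathrm{Var}(\eta\mid x_1).
\]
The right side does not depend on $u_s$, so NG implies $H_{n-s}=H_{n-s-1}$ for $s=1,\dots,n-2$. Thus $H_1=\dots=H_{n-1}\equiv H$. The same display now gives $H\,\mathrm{Var}(\eta|x_1)=0$, so $H\eta$ is a function of $x_1$. By (\ref{dxi}), $\Delta\xi_t-H\eps_{t-1}$ is then a function of $x_1$, and by (\ref{past}) it is zero. We conclude that
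\begin{equation}\label{rw}
\xi_t=Dx_1+H\sum\nolimits_{s<t}\eps_s,\qquad t=1,\dots,n.
\end{equation}

\emph{Step 2: case (L).} The derivative of $E[(w_3-w_1)e^{\im u'w_2}]$ vanishes. By (\ref{rw}) and SI,
\begin{align*}
0&=E[(\xi_3-\xi_1)e^{\im u'e_2}]+E[(\eps_3-\eps_1)\,\im u'\xi_2\,e^{\im u'e_2}]\\
&=\{HR_2(u)-\im\,\mathrm{Var}(\eps_1)H'u\}\,Ee^{\im u'e_2}
\end{align*}
for small $u$. So $HR_2$ is linear near zero, and NG gives $H=0$.

\emph{Step 3: case (G).} By (\ref{rw}), $w_t(\theta)=(\eta+Dx_1)+\eps_t+H\sum_{s<t}\eps_s$. In particular $w_3-w_1=\eps_3+H\eps_2+(H-I)\eps_1$. Use the instrument $\exp\{\im(u-b)'w_2+\im b'w_4\}$ and divide by its expectation. For all small $u$ and $b$ we obtain
\begin{equation}\label{fe}
R_3(H'b)+HR_2\big(u-(I-H')b\big)+(H-I)R_1(H'u)=0.
\end{equation}
Suppose that $H'b=b$ for some $b\ne0$. Then (\ref{fe}) with $u=0$ gives $R_3(\tau b)=0$ for small $\tau$. Hence $\mathrm{Var}(\eps_3)b=0$ and $b'\eps_3=0$, which contradicts NG. So $I-H'$ is invertible. Differentiating (\ref{fe}) with respect to $u$ at $u=0$ shows that $H\nabla R_2(-(I-H')b)$ does not depend on $b$. Thus $HR_2$ is linear near zero, and $H=0$.\quad$\square$

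\pf{theorem 2}
Suppose that (I1) or (I2) fails. Then (\ref{past}) holds for a scalar $D\ne0$, and $\Delta\xi_t=D\Delta y_{t-1}$. Let $\widetilde\eta=\eta-(1-\rho)y_0$, $\omega=E\widetilde\eta^2$ and $\varsigma^2=E\eps_1^2=E\eps_2^2$. We have
\[
\Delta y_2=\rho\widetilde\eta+(\rho-1)\eps_1+\eps_2,\qquad
\Delta y_3=\rho^2\widetilde\eta+\rho(\rho-1)\eps_1+(\rho-1)\eps_2+\eps_3 .
\]
By (\ref{past}), $\Delta y_2$ is orthogonal to $\widetilde\eta+\eps_1$ and $\Delta y_3$ is orthogonal to $\widetilde\eta+\eps_2$. Hence $\rho\omega=(1-\rho)\varsigma^2=\rho^2\omega$, which implies $(1-\rho)^2\varsigma^2=0$. So $\rho=1$ and $\eta=0$ a.s.

The residuals at $1-\delta$ are now $w_t=\eps_t+\delta y_{t-1}$, and $E[(w_2-w_1)w_3]=\delta^2\varsigma^2$. If all $Em_j(1-\delta)$ vanish, then $E(w_2-w_1|w_3)=0$ and so $\delta=0$. Thus (I1) holds and (I2) must fail. By MI, the derivative of $E[(w_3-w_1)e^{\im uw_2}]$ at $\delta=0$ is
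\[
E[(\eps_1+\eps_2)e^{\im u\eps_2}]+\im uE[(\eps_3-\eps_1)(y_0+\eps_1)e^{\im u\eps_2}]=G(u),
\]
which proves (\ref{G}).

Since $E(\eps_1^2\eps_2)=0$, we have $G(u)=\frac12(\im u)^2E\eps_2^3+\frac16(\im u)^3\{E\eps_2^4-3E(\eps_1^2\eps_2^2)\}+o(u^3)$. This proves a). In case b), $G(u)=E[\sigma G_0(\sigma u)]$ with $G_0(u)=-\im\{\varphi'(u)+u\varphi(u)\}$, where $\varphi$ is the characteristic function of $\nu_2$. The function $G_0$ is $O(u^2)$ at zero and $O(u)$ at infinity. By Fubini's theorem, for $1<s<2$,
\[
\int_0^\infty G(u)u^{-s-1}du=E(\sigma^{1+s})\int_0^\infty G_0(u)u^{-s-1}du .
\]
If $G\equiv0$, uniqueness of Mellin transforms gives $G_0=0$ on $(0,\infty)$. Then $\varphi(u)=e^{-u^2/2}$, a contradiction.\quad$\square$

\pf{theorem 3}
We have $Em(\theta_0)=0$ and $|m(\theta_0)|\le2\sqrt L\max_t|\eps_t|$ for every individual. By Markov's inequality, $\Pr(\theta_0\notin\widehat\Theta)\le CLN^{-1/3}$. It remains to bound $\Pr(|Z(\theta_0)|>z)$ for $z=z_{\alpha/2}$. The one-sided case is the same with $z=z_\alpha$.

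Condition on the split and on the pilot sample. We may assume that $\widetilde J(\theta_0)$ has full rank, and we rescale $\widetilde a(\theta_0)$ to have unit length. In the main sample the variables $X_i=\widetilde a'm(\theta_0)$ are independent, with mean zero and $EX_i^4\le CL^2$. Let $s^2$ be their average variance. By Chebyshev's inequality, outside an event of probability at most $CL^4/N$,
\[
\widetilde a'\widehat V\widetilde a=N_2^{-1}\sum\nolimits_iX_i^2+1/L\ \ge\ s^2+1/(2L).
\]
So it suffices to bound the probability that $|N_2^{-1/2}\sum_iX_i|>z\{s^2+1/(2L)\}^{1/2}$. If $s^2\le\alpha z^2/(2L)$, Chebyshev's inequality bounds it by $\alpha$. Otherwise the Berry--Esseen theorem bounds it by $\alpha+CL^{3/2}s^{-3}N^{-1/2}\le\alpha+CL^3N^{-1/2}$.\quad$\square$

\medskip
The proofs of theorems 4 and 6 use the following expansion.

\begin{lemma}
Consider a sequence of DGPs that satisfy MI, with $\theta_0\in\Theta$ and with average laws that have bounded fourth moments. Take expectations under the average laws. Suppose that for some fixed $j_0$ the $k$-th singular value of $(J_1\cdots J_{j_0})$ is bounded away from zero. Let $J=(J_1\cdots J_L)'$ and $V=E[m(\theta_0)m(\theta_0)']+I/L$. Let $a_N$ minimize $a'Va$ subject to $J'a=c$, and let $v_N$ be the minimum. Then $v_N=O(1)$ and, uniformly in $|\theta-\theta_0|\le CN^{-1/3}$,
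\begin{equation}\label{exp}
Z(\theta)=\zeta_N-\sqrt{N_2/v_N}\;c'(\theta-\theta_0)+o_p(1),\qquad \zeta_N=\sqrt{N_2/v_N}\;a_N'\overline m(\theta_0),
\end{equation}
with $E\zeta_N^2\le1$. For i.i.d.\ data from a fixed DGP, $v_N\to v_*$, and $\zeta_N\overset{d}{\to}N(0,1)$ if $v_*>0$.
\end{lemma}

\noindent\textbf{Proof of lemma 2:}
The constraint has a bounded solution supported on the first $j_0$ coordinates, so $v_N=O(1)$. Let $Y=1+|(x_1,\eta,\eps_1,\dots,\eps_n)|$. Because of the weights in (\ref{dict}), $m_j$ and its first and second derivatives are bounded by $CY$, $CY^2$ and $CY^3$, uniformly in $j$ and in $\theta$ in a bounded set. It follows that $J$, $V$, $V^{-1}$, $(J'V^{-1}J)^{-1}$, $1/v_N$ and $a_N=V^{-1}J(J'V^{-1}J)^{-1}c$ are bounded by powers of $L$.

The average of a variable $X$ over $N_1$ randomly chosen individuals has mean $EX$ and variance at most $EX^2/N_1$, and likewise for $N_2$. So at $\theta_0$ the pilot and main averages of $m$, $mm'$ and $\partial m/\partial\theta'$ are within $\Ot(N^{-1/2})$ of their means, and the averages of $Y^3$ are $O_p(1)$. By Taylor's theorem, uniformly on the stated neighbourhood,
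\begin{gather*}
\widetilde J(\theta)-J,\quad \widetilde V(\theta)-V,\quad \widehat V(\theta)-V\quad\text{are }\ \Ot(N^{-1/3}),\\
\overline m(\theta)=\overline m(\theta_0)-J(\theta-\theta_0)+\Ot(N^{-2/3}).
\end{gather*}
Hence $\widetilde a(\theta)-a_N$ and $\overline m(\theta)$ are $\Ot(N^{-1/3})$. Substitution in (\ref{Z}), with $a_N'J=c'$, gives (\ref{exp}) with a remainder $\Ot(N^{-1/6})$. Since $m(\theta_0)$ has mean zero for each individual, $E\zeta_N^2=E(a_N'm(\theta_0))^2/v_N\le1$.

For a fixed DGP, any $a$ that is admissible in (\ref{vstar}) satisfies, for large $N$,
\[
v_*\le E(a_N'm(\theta_0))^2\le v_N\le E(a'm(\theta_0))^2+|a|^2/L .
\]
So both middle terms converge to $v_*$. If $v_*>0$, then $E\zeta_N^2\to1$. Lyapunov's condition holds because $E|a_N'm(\theta_0)|^3\le CL^C$.\quad$\square$

\pf{theorem 4}
a) It suffices to show that every sequence of admissible DGPs has a subsequence along which the radius is $O_p(N^{-1/2})$. The set $\mathcal K$ is tight and closed, so we may assume that the coefficients and average laws converge to a pair $(\theta_\infty,P_\infty)\in\mathcal K$. By the bounds in the proof of lemma 2 and uniform integrability, each $Em_j(\theta)$ and its derivative converge, uniformly on bounded sets, to their counterparts under this pair.

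By (I2), finitely many of the limit moments have a Jacobian of rank $k$ at $\theta_\infty$. They have no other common zero in some open neighbourhood of $\theta_\infty$. By (I1) and compactness, finitely many more have no common zero in the rest of $\Theta$. Choose $j_0$ so that all of these are among the first $j_0$ moments. Then lemma 2 applies for large $N$.

The first $j_0$ sample moments converge in probability uniformly on $\Theta$, since they converge pointwise and have $O_p(1)$ Lipschitz constants. Hence all points of $\widehat\Theta$ are within $o_p(1)$ of $\theta_0$. At such points a Taylor expansion of these $j_0$ moments gives $|\overline m(\theta)|\ge(C^{-1}-o_p(1))|\theta-\theta_0|-O_p(N^{-1/2})$. So $\widehat\Theta\subset\{|\theta-\theta_0|\le CN^{-1/3}\}$ with probability tending to one. By (\ref{exp}), uniformly over $\gamma\in CS$,
\[
\big|\sqrt{N_2/v_N}\,(\gamma-c'\theta_0)-\zeta_N\big|\le z_{\alpha/2}+o_p(1).
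\]
As $v_N=O(1)$ and $\zeta_N=O_p(1)$, part a) follows.

b) The bound on the diameter follows from the last display and $v_N\to v_*$. Uniformly over $\theta\in\widehat\Theta$ with $c'\theta=c'\theta_0-\kappa/\sqrt N$, we have $Z(\theta)=\zeta_N+\kappa\sqrt{N_2/(Nv_N)}+o_p(1)$. This gives the bound on the power, which is read as one if $v_*=0$.

Finally, let $X$ be a coordinate of $W_{st}$. For integer $r$, the function $(w_{t,l}-w_{s,l})\,r\sin(X/r)$ is a multiple of some $m_j$. As $r\to\infty$ it converges in $L^2$ to $(w_{t,l}-w_{s,l})X$, and its expected derivative converges too, by dominated convergence. The constant instrument is in (\ref{dict}). So the optimal linear combination of the AB and AS conditions can be approximated by finite combinations of the $m_j$. The vanishing error in the constraint in (\ref{vstar}) is removed by adding a vanishing combination of $m_1,\dots,m_{j_0}$.\quad$\square$

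\medskip\noindent\textbf{Preliminaries for the power envelopes:}\smallskip

We use the following facts about differentiability in quadratic mean (DQM).
\begin{description}
\item[(F1)] Let $\{Q_\tau\}_{\tau\ge0}$ be DQM at $Q_0=P$ with score $s$. If a test has asymptotic level $\alpha$ for i.i.d.\ samples from $Q_{\kappa/\sqrt N}$, its power under $P$ is at most $\Phi(\kappa\|s\|-z_\alpha)+o(1)$. This follows from local asymptotic normality (van der Vaart, 1998, Lemma 25.14) and the Neyman--Pearson lemma.
\item[(F2)] DQM is preserved when only a function of the data is observed, and the score is replaced by its conditional expectation (ibid., Lemma 25.34).
\item[(F3)] Under SI and D, the family $\prod_tf_t(w_t(\theta)-\eta)$ is DQM in $\theta$ with score $\sum_tx_t\psi_t(\eps_t)$. Indeed, its square root is continuously differentiable and its information matrix $\sum_t\mathcal I_tE_\theta(x_tx_t')$ is continuous (ibid., Lemma 7.6).
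\item[(F4)] Suppose that a DQM path of densities is multiplied by factors $1+\tau h_\tau$ that preserve total mass, where the $h_\tau$ are uniformly bounded and $h_\tau\to h$ pointwise. Then $h$ is added to the score, by dominated convergence.
\end{description}
Call a law for one individual a \emph{product mixture} if, given a latent variable, $(x_1,\eta)$ is constant and the errors are independent with mean zero and fourth moments at most a fixed $K$. By conditioning on the latent variables, a valid test has asymptotic level $\alpha$ for i.i.d.\ samples from any sequence of product mixtures that satisfy the null hypothesis.

Let $\mathcal M$ be the closed linear span of the $m_j(\theta_0)$ in $L^2(P)$, and write $w_t$ for $w_t(\theta_0)$. Under SI, $w_t-w_s$ is independent of $W_{st}$. Also, trigonometric polynomials with rational frequencies are dense in $L^2$ of any law. Therefore
\begin{equation}\label{inM}
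(w_t-w_s)\,g(W_{st})\in\mathcal M\quad\text{whenever }Eg^2(W_{st})<\infty.
\end{equation}
Under SI and D, let $S=E[\sum_tx_t\psi_t(\eps_t)\mid x_1,y_1,\dots,y_n]$ be the score of the observed data. We have $E_\theta m_j(\theta)=0$ for all $\theta$, and $m_j$ is continuous in $\theta$ with locally bounded fourth moments. Differentiating this identity gives $J_j=E[m_j(\theta_0)S]$. Hence, under (I2),
\begin{equation}\label{vproj}
v_*=\min\{\|g\|^2:\ g\in\mathcal M,\ E(gS)=c\}.
\end{equation}

\pf{theorem 5}
\emph{Step 1: paths of product mixtures.} Let $\mathcal T$ be the linear span of the functions $h=b(x_1,\eta)\prod_{t\in U}a_t(\eps_t)$. Here $U\subset\{1,\dots,n\}$, $b$ is bounded, $Eb=0$ if $U$ is empty, and the $a_t$ are continuous with $|a_t|\le1$ and $Ea_t=E(\eps_ta_t)=0$.

For $h\in\mathcal T$ and small $\tau$, the law $(1+\tau h)P$ is a product mixture. For a single term with $U$ empty this is clear. For a single term with $U$ nonempty, draw signs $(\varsigma_t)_{t\in U}$ given $(x_1,\eta)$ with probabilities $2^{-|U|}(1+\tau b\prod_U\varsigma_t)$. Then draw the errors independently, with densities $(1+\varsigma_ta_t)f_t$ for $t\in U$ and $f_t$ otherwise. For a sum of $r$ terms, average $r$ such laws with $\tau$ replaced by $r\tau$.

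Let $c'\lambda=1$, and combine this law with the coefficients $\theta_0-\tau\lambda$. By (F1)--(F4), the power of a valid test is at most $\Phi(\kappa\|\lambda'S-E(h|x_1,w)\|-z_\alpha)+o(1)$. The infimum of this norm over $h\in\mathcal T$ is $\|\ell\|$, where $\ell=\ell(x_1,w)$ is the residual from projecting $\lambda'S$ on the closure of $\{E(h|x_1,w):h\in\mathcal T\}$. This residual is orthogonal to $\mathcal T$ and to the constants.

\emph{Step 2: $\ell\in\mathcal M$.} Let $\mathcal H_{t,\eta}=L^2(f_t(w_t-\eta)dw_t)$. The constants and the admissible $a_t$ span a dense subspace of the orthogonal complement of $w_t-\eta$ in this separable space. So, for almost every $(x_1,\eta)$, the function $\ell(x_1,\cdot)\in\bigotimes_t\mathcal H_{t,\eta}$ has the following property:
\begin{quote}
$(\ast)$ it is annihilated by every tensor product of $n$ bounded linear functionals, the $t$-th of which annihilates $w_t-\eta$.
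\end{quote}
For a function $g$ on $\R$, let $\Pi g$ be the affine function that is closest to $g$ in $L^2[0,1]$. Since $f_t$ is positive and continuous and $\eta$ is bounded, the intercept and the slope of $\Pi g$ are bounded functionals on $\mathcal H_{t,\eta}$, uniformly in $\eta$. Expanding the identity operator as $(I-\Pi)+\Pi$ in each coordinate gives
\[
\ell=\sum_U\sum_{B\subset U^c}w_B\,\ell_{U,B}\big(x_1,(w_t)_{t\in U}\big),\qquad w_B=\prod_{t\in B}w_t .
\]
Here $\ell_{U,B}$ is obtained by applying $I-\Pi$ in the coordinates in $U$, taking slopes in the coordinates in $B$, and taking intercepts in the others. These functions do not depend on $\eta$, and by the uniform bounds they lie in $L^2(P)$.

Apply $(\ast)$ with the functionals $g\mapsto(\Pi g)(\eta)$ for $t\notin U$ and $g\mapsto\int\phi_t\,(g-\Pi g)$ for $t\in U$, where the $\phi_t$ are continuous with compact support. It follows that $\sum_{B\subset U^c}\eta^{|B|}\ell_{U,B}(x_1,\cdot)=0$ almost everywhere. This is a polynomial in $\eta$ of degree at most $n$, and for almost every $x_1$ it vanishes at more than $n$ points. Hence $\sum_{|B|=r}\ell_{U,B}=0$ for every $U$ and $r$.

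Consequently $\ell$ is a sum of terms $(w_B-w_{B'})\ell_{U,B}$ with $B,B'\subset U^c$ and $|B|=|B'|$. Pass from $B$ to $B'$ by exchanging one element at a time. Each such term becomes a sum of terms $(w_t-w_s)w_{B''}\ell_{U,B}$ with $B''\subset U^c$ and $s,t\notin B''\cup U$. Given $(x_1,\eta)$, the factor $w_{B''}$ has bounded second moment and is independent of $\ell_{U,B}$. So (\ref{inM}) applies, and $\ell\in\mathcal M$.

\emph{Step 3.} Let $S_{\mathcal M}$ be the coordinatewise projection of $S$ on $\mathcal M$ and let $\Omega=E(S_{\mathcal M}S_{\mathcal M}')$. This matrix is nonsingular by (I2), and $v_*=c'\Omega^{-1}c$ by (\ref{vproj}). By step 2, $\|\ell\|^2=E(\ell\,\lambda'S)=E(\ell\,\lambda'S_{\mathcal M})$, so $\|\ell\|^2\le\lambda'\Omega\lambda$. The choice $\lambda=\Omega^{-1}c/v_*$ gives $\|\ell\|^2\le1/v_*$, which proves the bound. Theorem 4b shows that it is attained.\quad$\square$

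\pf{theorem 6}
We write the formulae for $\sigma=1$, since neither the class of valid tests nor $\mathcal M$ depends on the unit of measurement. We also set $y_{i,0}=0$. For other initial values, add $\delta y_{i,0}$ to the effects in the null DGPs below, which leaves the law of the increments unchanged. In this proof $w$ denotes the vector of residuals at $1-\delta$. Thus $w=\Gamma_\delta\Delta y$, where $\Gamma_\delta$ is lower triangular with ones on the diagonal and $\delta$ below it. Under the true law $P$, $\Delta y=\eps$.

\emph{Part a).} Let $r_t=\psi_t(\eps_t)-\eps_t$. Integration by parts gives $Er_t=E(r_t\eps_t)=0$ and $Er_t^2=\mathcal I_t-1$. The score is $S=\sum_{s<t}\eps_s(\eps_t+r_t)$. With $\pi_t=(t-1)/(n-1)$, write $S=S_0+S_*$, where
\[
S_0=\sum_{s<t}\eps_s\eps_t+\sum_t\pi_tr_t\sum_{s\ne t}\eps_s,\qquad
S_*=\sum_tr_t\sum_{s\ne t}(\mathbf 1\{s<t\}-\pi_t)\eps_s .
\]
The products $\eps_s\eps_t$ $(s<t)$ and $r_t\eps_s$ $(s\neq t)$ are mutually orthogonal. For each $t$, the coefficients of the inner sum in $S_*$ add up to zero, and their squares add up to $(t-1)(n-t)/(n-1)$. Hence $E(S_0S_*)=0$, $\|S_*\|^2=\mathcal I_*$ and, by (\ref{inM}), $S_*\in\mathcal M$.

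If $\mathcal I_*>0$, then $E(S_*S)>0$. So (I2) holds, and $v_*\le1/\mathcal I_*$ by (\ref{vproj}). Since $\theta$ is scalar, the $Z$ test rejects whenever $Z(1-\kappa/\sqrt N)>z_\alpha$. By lemma 2 its power is at least $\Phi(\kappa\sqrt{\mathcal I_*}-z_\alpha)-o(1)$.

For the upper bound, take bounded continuous functions $a_t$ and $b_t$ such that, under $f_t$,
\[
Ea_t=E(\eps_ta_t)=Eb_t=0,\qquad E(\eps_tb_t)=1 .
\]
Let $\varsigma_0,\dots,\varsigma_n$ be independent fair signs and let $\eta=\delta^{1/2}\varsigma_0+\delta^{2/3}\sum_{t\ge1}\varsigma_t$. Given the signs, draw the $w_t$ independently from the densities $(1+X_t)f_t$, where $X_t=\eta b_t+\delta^{1/3}\varsigma_ta_t$. Each $w_t$ has conditional mean $\eta$. For small $\delta$ this defines a product mixture with $\rho=1-\delta$.

Now average $\prod_t(1+X_t)$ over the signs. Products of an odd number of the $X_t$ average to zero, and products of four or more are $O(\delta^{4/3})$. The product $X_sX_t$ averages to $\delta(b_sb_t+a_sb_t+b_sa_t)+O(\delta^{4/3})$. So the density of $w$ is $\{1+\delta h+O(\delta^{4/3})\}\prod_tf_t$, with a uniform remainder and
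\[
h=\sum_{s<t}b_sb_t+\sum_ta_t\sum_{s\neq t}b_s .
\]
By (F3) and (F4), the implied law of $y$ is DQM in $\delta$ with score $h-S$. We can let $b_t\to\eps_t$ and $a_t\to\pi_tr_t$ in $L^2$. Then $h\to S_0$ and $\|h-S\|^2\to\mathcal I_*$, and (F1) gives the bound.

\emph{Part b).} For $s<t$, $(\Gamma_\delta\Gamma_\delta')_{st}=\delta+\delta^2(s-1)$. Let $M$ be the symmetric matrix with zero diagonal and $M_{st}=s-(n+1)/3$ for $s<t$. Let $q=\sum_{s<t}M_{st}\eps_s\eps_t$. From $\sum_{s<t}s=n(n^2-1)/6$ and $\sum_{s<t}s^2=n^2(n^2-1)/12$ we obtain
\[
\sum_{s<t}M_{st}=0,\qquad \|q\|^2=\sum_{s<t}M_{st}^2=\frac{n(n^2-1)(n-2)}{36}=\mathcal I_{**}.
\]
By the first identity, $q$ is a linear combination of terms $(\eps_t-\eps_s)\eps_v$ with distinct $s,t,v$. So $q\in\mathcal M$.

Let $Q_\delta$ be the law under which $w\sim N(0,\Gamma_\delta\Gamma_\delta'-\delta^2M)$. All off-diagonal entries of this covariance matrix equal $\omega=\delta+\delta^2(n-2)/3$, and for small $\delta>0$ the diagonal entries exceed $\omega$. So $Q_\delta$ is a product mixture with $\rho=1-\delta$, $\eta\sim N(0,\omega)$ and normal errors. Under $Q_\delta$, $\Delta y$ is normal with covariance matrix $I-\delta^2\Gamma_\delta^{-1}M(\Gamma_\delta')^{-1}$, which is analytic in $\delta$. Hence $\Lambda_\delta=1-dQ_\delta/dP$ satisfies, in $L^2(P)$,
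\begin{equation}\label{lam}
\Lambda_\delta=\delta^2q+O(\delta^3),\qquad \partial\Lambda_\delta/\partial\delta=2\delta q+O(\delta^2).
\end{equation}
In particular $Q_\delta$ is DQM in $\tau=\delta^2$ with score $-q$, and (F1) gives the bound.

To see that the bound is attained, note that $m_j(1-\delta)$ has mean zero under $Q_\delta$. Thus $Em_j(1-\delta)=E[m_j(1-\delta)\Lambda_\delta]$. Let $g_j=E[m_j(1)q]$. By (\ref{lam}) and the derivative bounds in the proof of lemma 2, uniformly in $j$,
\[
Em_j(1-\delta)=\delta^2g_j+O(\delta^3),\qquad \frac{\partial}{\partial\delta}Em_j(1-\delta)=2\delta g_j+O(\delta^2).
\]
Put $\delta=\kappa N^{-1/4}$ and $g=(g_1,\dots,g_L)'$. The variance of $m_j(1-\delta)-m_j(1)$ is $O(\delta^2)$, so
\[
\frac{\widetilde J(1-\delta)}{2\delta}=g+\Ot(N^{-1/4}),\qquad
\overline m(1-\delta)=\overline m(1)+\delta^2g+\Ot(N^{-3/4}).
\]
Moreover, $\widetilde V(1-\delta)$ and $\widehat V(1-\delta)$ equal $V+\Ot(N^{-1/4})$. Some $g_j$ is nonzero because $0\ne q\in\mathcal M$. Define $a_N$, $v_N$ and $\zeta_N$ as in lemma 2, with $g$ in place of $J$. Multiplying $\widetilde J$ by a positive number does not change $Z$, and $\overline m(1-\delta)=\Ot(N^{-1/2})$. Hence
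\[
Z(1-\delta)=\zeta_N+\delta^2\sqrt{N_2/v_N}+\Ot(N^{-1/4}).
\]
As in lemma 2, $v_N\to\min\{\|h\|^2:h\in\mathcal M,\ E(hq)=1\}=1/\mathcal I_{**}$ and $\zeta_N\overset d\to N(0,1)$. So $Z(1-\delta)\overset d\to N(\kappa^2\sqrt{\mathcal I_{**}},1)$.

\emph{Part c).} Take $a_t$ and $b_t$ as in part a) and let $\eta=\delta^{1/2}\varsigma_0$. Given $\eta$ and $w_1,\dots,w_{t-1}$, draw $w_t$ from the density $\{1+\eta b_t+\delta a_t\sum_{s<t}b_s(w_s)\}f_t$. Its conditional mean is $\eta$, so the errors $w_t-\eta$ are martingale differences. The density of $w$ is $\{1+\delta h+O(\delta^2)\}\prod_tf_t$ with $h=\sum_{s<t}b_s(b_t+a_t)$. As $b_t\to\eps_t$ and $a_t\to r_t$, the score $h-S$ tends to zero in $L^2$. The first claim follows from (F1).

For the second claim, which does not use D, give $\Delta y$ the law $(1+\sum_{s<t}\beta_{st}b_sb_t)P$. Its mean is zero and its covariance matrix is $I+\beta$, where $\beta=(\beta_{st})$ is symmetric with zero diagonal. The linear map from $\beta$ to the off-diagonal part of $\Gamma_\delta\beta\Gamma_\delta'$ differs from the identity by $O(\delta)$. So we can choose $\beta=-\delta^2M+O(\delta^3)$ such that this part equals $-\delta^2M$. Then $w$ has covariance matrix $\Omega=\omega\iota\iota'+\Omega_0$, where $\iota$ is a vector of ones and $\Omega_0$ is diagonal and positive definite.

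Let $\eta$ be $\omega\iota'\Omega^{-1}w$ plus an independent centered normal variable with variance $\omega-\omega^2\iota'\Omega^{-1}\iota>0$. Then $\mathrm{Var}(\eta)=\omega$ and $\mathrm{Cov}(w,\eta)=\omega\iota$. So the errors $w-\eta\iota$ are uncorrelated with each other and with $\eta$, and they have bounded fourth moments. The path is DQM in $\delta^2$ with score $-\sum_{s<t}M_{st}b_sb_t$, whose squared norm tends to $\mathcal I_{**}$ as $b_t\to\eps_t$. Now apply (F1).\quad$\square$

\pf{corollary 1}
If (i) holds, then (ii) follows from lemma 1b and theorems 1, 3 and 4a. For $\mathcal K$ take all pairs that satisfy SI and the moment bound and have error law $F$.

If (i) fails, let $U$ be an invertible matrix such that the first coordinate of $U\eps_t$ is normal and independent of the others. The data $Uy_t$ satisfy (\ref{mdl}) with coefficients $UA_lU^{-1}$. Choose $c$ such that $c'\theta_0=(UA_1U^{-1})_{11}$, and consider the random walk with $x_1=0$ and $\eta=0$. Replace the law of the first coordinate of $Uy$ by the law $Q_\delta$ from the proof of theorem 6b, suitably scaled, and leave the other coordinates unchanged. This gives a product mixture in which the parameter of interest equals $1-\delta$. By (F1), at the random walk every valid confidence set contains $1-N^{-1/4}$ with probability at least $1-\Phi(\sqrt{n(n^2-1)(n-2)/36}-z_\alpha)-o(1)$, and this bound has a positive limit. So the radius is not $o_p(N^{-1/4})$, and (ii) fails.\quad$\square$

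\end{document}
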